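\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\newtheorem*{THMC}{Theorem C}
\newtheorem*{THMD}{Theorem D}
\newtheorem*{GS}{Gao--Shen Theorem}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\ld}{\underline{d}}
\newcommand{\ud}{\overline{d}}

\begin{document}

\title[Dimension of the Lee--Yang Measure]{Hausdorff Dimension and Multifractal Spectrum of the Lee--Yang Measure for the Cayley Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

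\begin{abstract}
Chio, He, Ji, and Roeder proved that the limiting measure of Lee--Yang zeros for the Ising model on the Cayley tree has Hausdorff dimension less than one away from the ends of its support, and they found its pointwise dimension Lebesgue almost everywhere. We compute the Hausdorff dimension of the whole measure, for every branching number and every temperature. It is given by an explicit series, and it decreases analytically from $1$ to $0$ as the temperature rises. We also determine the essential singularities at the ends of the support, the pointwise dimensions at every point, the optimal H\"older exponent, and the multifractal spectrum in every arc. The same spectrum describes the critical exponents of the free energy. The dimension formula comes from an extremal problem for the critical orbit of a Blaschke product, which we solve by dynamic programming in the hyperbolic disk.
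\end{abstract}

\maketitle

\section{Introduction}

Our subject is the fine structure of the limiting distribution of Lee--Yang zeros for the ferromagnetic Ising model on the Cayley tree with free boundary. Throughout, the branching number $k\ge2$ and the temperature variable $t\in(0,1)$ are arbitrary. The zeros are governed by the Blaschke products
\[
B_\phi(w):=e^{i\phi}M(w)^k,\qquad M(w):=\frac{w+t}{1+tw},
\]
through the following known recursion; see \cite{MH,BM} or \cite[Prop.~1.1]{CHJR}.

\begin{proposition}\label{PROP:RENORM}
The point $e^{i\phi}$ is a Lee--Yang zero of the rooted Cayley tree of depth $n$ if and only if $B_\phi^{n+1}(1)=-1$.
\end{proposition}

We first recall the setting and what is known. The new results are in Section~\ref{SEC:MAIN}.

\subsection{Lee--Yang zeros and their limiting measure}
Up to a monomial factor, the Ising partition function of a finite graph is $\sum_A z^{|A|}t^{|\partial A|}$. Here $A$ runs over the sets of vertices, $\partial A$ is the set of edges leaving $A$, $z=e^{-2h/T}$, and $t=e^{-2J/T}$, for field $h$, coupling $J>0$, and temperature $T$. Lee and Yang \cite{LY} showed that its zeros in $z$ lie on the unit circle $\T$. We identify $e^{i\phi}\in\T$ with its angle $\phi$.

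For the rooted Cayley trees, the normalized counting measures of the zeros converge to a probability measure $\mu_t$. The unrooted trees give the same limit \cite[Prop.~5.3]{CHJR}. Up to a term independent of $z$, the limiting free energy is
\begin{equation}\label{EQ:F}
F(z,t)=-2T\int\log|z-\zeta|\,d\mu_t(\zeta)+T\log|z|.
\end{equation}
The Hausdorff dimension $\HD(\mu)$ of a measure is the infimum of the Hausdorff dimensions of its sets of full measure. We write $\ld(\phi)$ and $\ud(\phi)$ for the lower and upper limits of
\[
\frac{\log\mu_t([\phi-\delta,\phi+\delta])}{\log\delta}\qquad\text{as }\delta\downarrow0.
\]
When they agree, their value $d(\phi)$ is the \emph{pointwise dimension}.

Set $\tau:=(1-t)/(1+t)$. Let $g:\R\to\R$ be the lift of $M|_\T$ with $g(0)=0$, so that $g(\theta)=2\arctan(\tau\tan(\theta/2))$ for $|\theta|<\pi$. Then $B_\phi|_\T$ lifts to
\begin{equation}\label{EQ:LIFT}
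f_\phi(\theta):=\phi+kg(\theta),\qquad\text{where}\qquad
g'(\theta)=\frac{1-t^2}{|1+te^{i\theta}|^2}=\frac{\tau}{1-(1-\tau^2)\sin^2(\theta/2)}.
\end{equation}
The critical temperature is $t_c=(k-1)/(k+1)$, where $k\tau=1$. Define
\[
\phi_e:=\max_{0\le\theta\le\pi}\big(\theta-kg(\theta)\big),\qquad S_t:=[\phi_e,2\pi-\phi_e].
\]
Thus $\phi_e=0$ for $t\le t_c$, and $0<\phi_e<\pi$ for $t>t_c$. Let $U_t:=\T$ if $t<t_c$, and $U_t:=(\phi_e,2\pi-\phi_e)$ if $t\ge t_c$.

\subsection{Work of M\"uller-Hartmann--Zittartz, Barata--Marchetti, and Chio--He--Ji--Roeder}
For $t<t_c$, M\"uller-Hartmann and Zittartz \cite{MHZ} found that $F$ has critical exponent $\log k/\log(k\tau)$ at $z=1$. M\"uller-Hartmann \cite{MH} identified this number with $d(0)$. Barata and Marchetti \cite{BM} began the global study of the zeros.

The closest earlier work is that of Chio, He, Ji, and Roeder \cite{CHJR}, who proved the following.
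\begin{enumerate}
\item The support of $\mu_t$ is $S_t$, and $B_\phi$ is expanding on $\T$ for $\phi\in U_t$.
\item $\HD(\mu_t|_X)<1$ for each compact interval $X\subset U_t$.
\item For Lebesgue a.e.\ $\phi\in S_t$ one has $d(\phi)=\log k/\chi_{\phi,t}>1$, where $\chi_{\phi,t}$ is the Lyapunov exponent of the absolutely continuous invariant measure of $B_\phi$. On a dense set, $d(\phi)<1$.
\item At the points in (3), $d(\phi)$ is the radial critical exponent of $F$.
\end{enumerate}
The proof of (2) rests on a rigidity theorem and gives no value for the dimension. For $t>t_c$ it leaves open whether $\HD(\mu_t)<1$. Since $\mu_t$ is singular, the formula in (3) concerns a $\mu_t$-null set. The later papers that we know of, such as \cite{PR,BBGP,PaR}, locate the zeros for other graphs or other interactions, and do not sharpen (2)--(4).

\subsection{Main results}\label{SEC:MAIN}
An \emph{arc} will mean a closed arc of positive length, possibly all of $\T$. The function
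\[
\psi(r):=\frac1k\log(1-r^{2k})-\log(1-r^2)
\]
is positive on $(0,1)$. Put
\begin{equation}\label{EQ:L}
L_t(\phi):=\log k+\frac{k-1}{k}\sum_{n=0}^\infty\frac{\psi(r_n(\phi))}{k^n},\qquad r_n(\phi):=\big|M(B_\phi^n(0))\big|.
\end{equation}
We will see that $L_t$ is continuous on $\T$.

\begin{THMA}
Let $k\ge2$ and $0<t<1$.
\begin{itemize}
\item[(i)] For $\mu_t$-a.e.\ $\phi$ we have $d(\phi)=\log k/L_t(\phi)$. For every arc $X\subset S_t$ we have $\HD(\mu_t|_X)=\log k/\min_XL_t$.
\item[(ii)] The minimum of $L_t$ on $\T$ is attained at $\phi=\pi$ and nowhere else. Consequently
\[
\HD(\mu_t)=\frac{\log k}{\log k+\frac{k-1}{k}\sum_{n\ge0}k^{-n}\psi(r_n)}<1,
\qquad\text{where}\quad r_0=t,\quad r_{n+1}=\frac{t-r_n^k}{1-t\,r_n^k}.
\]
\item[(iii)] The function $t\mapsto\HD(\mu_t)$ is real analytic and strictly decreasing on $(0,1)$, and
\[
\HD(\mu_t)=1-\frac{t^2}{\log k}+O(t^3)\quad(t\to0),\qquad
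\HD(\mu_t)\sim\frac{k+1}{k-1}\cdot\frac{\log k}{|\log(1-t)|}\quad(t\to1).
\]
\end{itemize}
\end{THMA}

In particular, the dimension has no singularity at $t_c$. For the binary tree at $t_c=1/3$ it is approximately $0.893$.

The next theorem treats the points $\pm\phi_e$, at which expansion fails. By symmetry it suffices to consider $\phi_e$.

\begin{THMB}
The following estimates hold as $\delta\downarrow0$.
\begin{itemize}
\item[(i)] If $t>t_c$, then
\[
\mu_t([\phi_e,\phi_e+\delta])\asymp\exp\Big(-\frac{\pi\log k}{\sqrt{b\delta}}\Big),\qquad b:=\frac{\sqrt{(\tau^{-1}-k)(k-\tau)}}{2k}.
\]
\item[(ii)] If $t=t_c$, then
\[
\mu_t([0,\delta])\asymp\delta^{p}\exp\big(-A\delta^{-2/3}\big),\qquad
A:=\frac{2\pi\log k}{3\sqrt3}\Big(\frac{12k^2}{k^2-1}\Big)^{1/3},\quad p:=\frac{(k^2+1)\log k}{10(k^2-1)}.
\]
\end{itemize}
\end{THMB}

Write $D_n(\phi):=(f_\phi^n)'(0)=|(B_\phi^n)'(1)|$. For a $B_\phi$-invariant probability measure $\nu$ on $\T$, let $\ent(\nu)$ be its entropy and $\chi(\nu):=\int\log|B_\phi'|\,d\nu$ its Lyapunov exponent. Set
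\[
E_\phi(\beta):=\sup\{\ent(\nu):\chi(\nu)=\beta\},\qquad\sup\emptyset:=0.
\]
If $k$ is even or $t\le t_c$, let $y_*:=0$. Otherwise let $y_*$ be the unique solution in $(0,\pi/2)$ of $ky-g(y)=\phi_e$. Put
\[
\Lambda:=\frac{k}{g'(y_*)},\qquad\alpha_-:=\frac{\log k}{\log\Lambda},\qquad
\alpha_+:=\begin{cases}\log k/\log(k\tau)&\text{if }t<t_c,\\ \infty&\text{if }t\ge t_c.\end{cases}
\]

\begin{THMC}
Let $k\ge2$ and $0<t<1$.
\begin{itemize}
\item[(i)] At every $\phi\in S_t$, with the convention $1/0=\infty$,
\begin{equation}\label{EQ:POINTWISE}
\ld(\phi)=\frac{\log k}{\limsup_n\frac1n\log D_n(\phi)},\qquad
\ud(\phi)=\frac{\log k}{\liminf_n\frac1n\log D_n(\phi)}.
\end{equation}
\item[(ii)] For every arc $X\subset S_t$ and every $0<\alpha<\infty$,
\[
\HD\{\phi\in X:d(\phi)=\alpha\}=\mathcal F_X(\alpha):=\frac{\alpha}{\log k}\,\sup_{\phi\in X\cap U_t}E_\phi\Big(\frac{\log k}{\alpha}\Big).
\]
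The same holds with $\ld$ or $\ud$ in place of $d$.
\item[(iii)] We have $\alpha_-\le\ld\le\ud\le\alpha_+$ on $S_t$, and $\mathcal F_{S_t}>0$ on $(\alpha_-,\alpha_+)$. Moreover $\mu_t(I)\le C|I|^{\alpha_-}$ for all arcs $I$, and no larger exponent has this property.
\item[(iv)] We have $\mathcal F_{S_t}(\alpha)=\alpha$ whenever $\alpha=\log k/L_t(\phi)$ for some $\phi\in U_t$. If $t<t_c$, then $\mathcal F_{S_t}=1$ on the nondegenerate interval $[\log k/\chi_{\pi,t},\log k/\chi_{0,t}]$. If $t\ge t_c$, then $\mathcal F_{S_t}=1$ on $[\log k/\chi_{\pi,t},\infty)$.
\end{itemize}
\end{THMC}

Define the \emph{radial critical exponent} $\kappa(\phi,t)$ as the supremum of those $\gamma>0$ for which $F(re^{i\phi},t)$ equals a polynomial in $r$ up to an error $O(|r-1|^\gamma)$ as $r\to1$.

\begin{THMD}
At every $\phi\in S_t$ we have $\kappa(\phi,t)=\ld(\phi)$. Hence $\HD\{\phi\in X:\kappa(\phi,t)=\alpha\}=\mathcal F_X(\alpha)$ for every arc $X\subset S_t$ and every $0<\alpha<\infty$.
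\end{THMD}

\subsection{Main technical difficulty}
The typical pointwise dimension varies along the circle, so finding $\HD(\mu_t)$ means minimizing $L_t$ globally. The terms of \eqref{EQ:L} compete with each other: at $\phi=\pi$, a smaller $r_n$ produces a larger $r_{n+1}$. We therefore minimize over a larger class of sequences, constrained only by the hyperbolic triangle inequality. The weights $k^{-n}$ decay fast enough that the greedy choice is optimal in this class, and the greedy sequence is the one produced by $\phi=\pi$. The same comparison gives monotonicity in $t$.

\subsection{Connection with one-dimensional dynamics}
Several of our tools have well-known antecedents. Dobbs and Mihalache \cite{DM} proved a formula like \eqref{EQ:POINTWISE} for the topological entropy of the quadratic family, by passing from parameter space to phase space. They also proved flatness at parabolic parameters. See \cite{DGV} for related bounds on bifurcation measures. Studying a typical parameter through its symbolic address is an idea used for the Mandelbrot set in \cite{GrS,Sm}. Proposition~\ref{PROP:MME} is an explicit case of DeMarco's formula \cite{DeM}.

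For a fixed expanding map, multifractal analysis is classical \cite{PW}. Barral and Qu \cite{BQ} treat level sets whose target value depends on the point; here it is the potential that depends on the point. The passage times behind Theorem~B are those of intermittency \cite{PM}. Theorem~D extends the argument of \cite{MH} and \cite[Prop.~8.1]{CHJR} to points where $d(\phi)$ need not exist.

\subsection{Plan for the paper and notation}
Section~\ref{SEC:COMPLEX} computes two Lyapunov exponents. Section~\ref{SEC:REAL} relates the mass of short arcs to $D_n$. The remaining four sections prove Theorems A--D in order.

The open unit disk is $\D$. The notation $x\asymp y$ means that $x/y$ lies between two positive constants. Constants may depend on $k$ and $t$, except that they are independent of $t$ in Theorem~A(iii).

\section{Complex Dynamics of $B_\phi$ and Lyapunov Exponents}\label{SEC:COMPLEX}

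The function $kg'$ is even, and it increases strictly on $[0,\pi]$ from $k\tau$ to $k/\tau$. For $t\ge t_c$, let $\theta_\bullet\in[0,\pi)$ be the point where $kg'=1$. Then $\phi_e=\theta_\bullet-kg(\theta_\bullet)$, so $\theta_\bullet$ is a neutral fixed point of $f_{\phi_e}$. We recall \cite[Prop.~1.2]{CHJR}, with a short proof.

\begin{lemma}\label{LEM:EXP}
For $\phi\in U_t$, the map $B_\phi$ has an attracting fixed point $w_\phi\in\D$, which attracts all of $\D$. For each compact $Y\subset U_t$ there are $c>0$ and $\lambda>1$ such that $(f_\phi^n)'\ge c\lambda^n$ on $\R$ for all $\phi\in Y$ and $n\ge0$.
\end{lemma}

\begin{proof}
If $e^{i\theta}$ is a nonrepelling fixed point with $|\theta|\le\pi$, then $t\ge t_c$ and $|\theta|\le\theta_\bullet$. Hence $\phi\equiv\theta-kg(\theta)\in[-\phi_e,\phi_e]$, and $\phi\notin U_t$. The first claim now follows from the Denjoy--Wolff Theorem.

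Moving $w_\phi$ to $0$ conjugates $B_\phi$ to a Blaschke product with zeros $0,a_2,\dots,a_k$. Its derivative at $\zeta\in\T$ has modulus $1+\sum_j(1-|a_j|^2)/|\zeta-a_j|^2>1$. So $\min(f_\phi^m)'>2$ for some $m$. This condition is open in $\phi$, and compactness gives uniformity.
\end{proof}

We will use the identity
\begin{equation}\label{EQ:MOBIUS}
\frac{|1+tw|^2}{1-t^2}=\frac{1-|w|^2}{1-|M(w)|^2},\qquad w\in\D.
\end{equation}

\begin{proposition}\label{PROP:ACIM}
For $\phi\in U_t$ and $r:=|M(w_\phi)|$,
\begin{equation}\label{EQ:ACIM}
\chi_{\phi,t}=\log\frac{k(1-t^2)}{|1+tw_\phi|^2}=\log\frac{k}{1+r^2+\dots+r^{2k-2}}\in(0,\log k).
\end{equation}
This function of $\phi$ is continuous and strictly increasing on $U_t\cap[0,\pi]$. If $t\ge t_c$, it tends to $0$ as $\phi\downarrow\phi_e$.
\end{proposition}

\begin{proof}
Harmonic measure at the fixed point $w_\phi$ is invariant, so it is the absolutely continuous invariant measure. Since $\log|1+tw|$ is harmonic near $\overline\D$, the first equality follows from \eqref{EQ:LIFT}. The second follows from \eqref{EQ:MOBIUS} and $|w_\phi|=r^k$. Also $r>0$, because $-t$ is not fixed.

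The number $r$ determines $|w_\phi|$ and $|1+tw_\phi|$. It therefore determines $w_\phi$, and hence $e^{i\phi}=w_\phi/M(w_\phi)^k$, up to complex conjugation. Thus the continuous function $\phi\mapsto r$ is injective on $U_t\cap[0,\pi]$, and so it is strictly monotone there.

Since $B_\pi$ maps $[-t,0]$ into itself, $r<t$ at $\phi=\pi$. If $t<t_c$, the fixed point for $\phi=0$ is positive, so $r>t$ there. If $t\ge t_c$, then $B_{\phi_e}$ has no fixed point in $\D$, for otherwise it would be expanding by the preceding proof. Hence $r\to1$ as $\phi\downarrow\phi_e$. In both cases $r$ is decreasing.
\end{proof}

\begin{remark}
The closed form for $\chi_{\phi,t}$ printed in Theorem C of the arXiv version of \cite{CHJR} does not tend to $\log k$ as $t\to0$, and it should be replaced by \eqref{EQ:ACIM}. The identity $d(\phi)=\log k/\chi_{\phi,t}$ proved there is unaffected.
\end{remark}

For $\phi\in U_t$, let $\eta_\phi$ be the measure of maximal entropy of $B_\phi$. It corresponds to Lebesgue measure under a conjugacy with $x\mapsto kx$ mod $1$. In particular, $\int u\,d\eta_\phi=\int\frac1k\sum_{B_\phi(\xi)=\zeta}u(\xi)\,d\eta_\phi(\zeta)$ for continuous $u$.

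\begin{proposition}\label{PROP:MME}
For every $\phi$,
\begin{equation}\label{EQ:L2}
L_t(\phi)=\log k+\frac{k-1}{k}\sum_{n=0}^\infty k^{-n}\log\frac{|1+tB_\phi^n(0)|^2}{1-t^2}.
\end{equation}
In particular $L_t$ is continuous. If $\phi\in U_t$, then $\chi(\eta_\phi)=L_t(\phi)$.
\end{proposition}

\begin{proof}
The logarithms in \eqref{EQ:L2} are uniformly bounded. By \eqref{EQ:MOBIUS}, the $n$-th one equals $\log(1-r_{n-1}^{2k})-\log(1-r_n^2)$, where $r_{-1}:=0$. It follows by induction that $\log(1-r_n^2)=O(n+1)$. We may therefore regroup the series, which gives \eqref{EQ:L}.

Let $\phi\in U_t$ and $z=e^{i\phi}$. For $w\in\D$ set
\[
G(w):=\int\log|w-\zeta|\,d\eta_\phi(\zeta),\qquad Q(w):=\sum_{n\ge0}k^{-n}\log|1+tB_\phi^n(w)|.
\]
For $\zeta\in\T$ we have
\[
\prod_{B_\phi(\xi)=\zeta}(w-\xi)=\frac{(1+tw)^k\,(B_\phi(w)-\zeta)}{z-\zeta t^k}.
\]
Integrating the logarithm of the modulus gives $G(w)=\log|1+tw|+\frac1kG(B_\phi(w))+\text{const}$. We iterate this relation, using $B_\phi^n(w)\to w_\phi$ and $G(0)=0$, and obtain $G=Q-Q(0)$. As $B_\phi(-t)=0$,
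\[
G(-t)=\log(1-t^2)-\frac{k-1}{k}Q(0).
\]
Finally, \eqref{EQ:LIFT} gives $\chi(\eta_\phi)=\log k+\log(1-t^2)-2G(-t)$, which is \eqref{EQ:L2}.
\end{proof}

\section{Real Dynamics of $B_\phi$ and the Mass of Short Arcs}\label{SEC:REAL}

\subsection{The distribution function}
We lift parameters to $[-3\pi,3\pi]$. Then $|f_\phi(\theta)-k\theta|\le(k+3)\pi$, so
\[
H_\phi(\theta):=\lim_{n\to\infty}\frac{f_\phi^n(\theta)}{2\pi k^n}
\]
exists uniformly in $(\phi,\theta)$. It satisfies $H_\phi\circ f_\phi=kH_\phi$ and $H_\phi(\theta+2\pi)=H_\phi(\theta)+1$. Summing a geometric series gives
\begin{equation}\label{EQ:SHADOW}
|2\pi k^nH_\phi(\theta)-f_\phi^n(\theta)|\le5\pi\qquad(n\ge0).
\end{equation}
Put $\Theta_n(\phi):=f_\phi^n(0)$ and $N(\phi):=H_\phi(0)$. The chain rule gives
\begin{equation}\label{EQ:PARAMDER}
\Theta_n'(\phi)=\sum_{j=1}^n(f_\phi^{n-j})'(\Theta_j(\phi))=D_n(\phi)\sum_{j=1}^n\frac1{D_j(\phi)}.
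\end{equation}
Thus $\Theta_{n+1}$ is strictly increasing. It gains $2\pi(1+k+\dots+k^n)$ when $\phi$ gains $2\pi$. By Proposition~\ref{PROP:RENORM}, the zeros at depth $n$ are the solutions of $\Theta_{n+1}\equiv\pi$ mod $2\pi$. There are as many solutions as vertices, so the zeros are simple. Counting them as in \cite[\S3]{CHJR} yields
\begin{equation}\label{EQ:CDF}
\mu_t([\phi_1,\phi_2])=(k-1)\big(N(\phi_2)-N(\phi_1)\big).
\end{equation}

By \eqref{EQ:SHADOW}, \eqref{EQ:PARAMDER}, and Lemma~\ref{LEM:EXP}, the function $N$ is strictly increasing on intervals in $U_t$, and $H_\phi$ is a homeomorphism for $\phi\in U_t$. Therefore
\[
\ell_\phi(x):=\log\big(kg'(H_\phi^{-1}(x))\big)
\]
is $1$-periodic in $x$ and jointly continuous in $(\phi,x)$. Write $\ell_\phi^{(n)}(x):=\sum_{j=0}^{n-1}\ell_\phi(k^jx)$. Since $H_\phi$ conjugates $f_\phi$ to multiplication by $k$, we have
\begin{equation}\label{EQ:BIRKHOFF}
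\log D_n(\phi)=\ell_\phi^{(n)}(N(\phi)),\qquad\int_0^1\ell_\phi\,dx=\chi(\eta_\phi)=L_t(\phi).
\end{equation}

\subsection{Distortion in the parameter}

\begin{lemma}\label{LEM:SCALE}
Let $Y\subset U_t$ be a compact interval. If $I\subset Y$ is an interval with $|N(I)|=k^{-n}$, then $|I|\asymp1/D_n(\phi)$ for all $\phi\in I$, with constants depending only on $Y$.
\end{lemma}

\begin{proof}
Let $m=n+3$. By \eqref{EQ:SHADOW}, the length $|\Theta_m(I)|$ is within $10\pi$ of $2\pi k^3\ge16\pi$, so $|\Theta_m(I)|\asymp1$. By \eqref{EQ:PARAMDER} and Lemma~\ref{LEM:EXP}, on $Y$ we have $\Theta_j'\asymp D_j$ and $D_j\le C\lambda^{j-m}D_m$ for $1\le j\le m$. Integrating over $I$ gives $|\Theta_j(I)|\le C\lambda^{j-m}$.

Now $\log D_m=\sum_{j<m}\log(kg'(\Theta_j))$, and $\log g'$ is Lipschitz. So $\log D_m$ has bounded oscillation on $I$. Hence $1\asymp\int_I\Theta_m'\asymp|I|D_m(\phi)\asymp|I|D_n(\phi)$.
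\end{proof}

\begin{proposition}\label{PROP:POINTWISE}
Formula \eqref{EQ:POINTWISE} holds at every $\phi\in U_t$.
\end{proposition}

\begin{proof}
For large $n$, define $\delta_n^\pm>0$ by $N(\phi\pm\delta_n^\pm)=N(\phi)\pm k^{-n}$. Lemma~\ref{LEM:SCALE} gives $\delta_n^\pm\asymp1/D_n(\phi)$. Suppose that
\begin{equation}\label{EQ:DELTA}
1\le\delta D_n(\phi)\le k/\tau.
\end{equation}
By Lemma~\ref{LEM:EXP}, there is an $m$ independent of $n$ and $\delta$ with $\delta_{n+m}^\pm\le\delta\le\delta_{n-m}^\pm$. So \eqref{EQ:CDF} gives $\mu_t([\phi-\delta,\phi+\delta])\asymp k^{-n}$, and
\[
\frac{\log\mu_t([\phi-\delta,\phi+\delta])}{\log\delta}=\frac{n\log k+O(1)}{\log D_n(\phi)+O(1)}.
\]
Each $n$ satisfies \eqref{EQ:DELTA} for some $\delta$. Each small $\delta$ satisfies it for some large $n$, since $D_{n+1}\le(k/\tau)D_n$ and $D_n\to\infty$. Taking lower and upper limits finishes the proof.
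\end{proof}

\section{Proof of Theorem A}

\subsection{Proof of Part (i)}
By \eqref{EQ:CDF}, $N$ carries $\mu_t$ to normalized Lebesgue measure on an interval. By Borel's theorem, $N(\phi)$ is therefore normal in base $k$ for $\mu_t$-a.e.\ $\phi$. For such $\phi\in U_t$, the averages of \emph{every} continuous $1$-periodic function along $k^jN(\phi)$ converge to its integral. In particular this holds for $\ell_\phi$. So \eqref{EQ:BIRKHOFF} gives $\frac1n\log D_n(\phi)\to L_t(\phi)$, and Proposition~\ref{PROP:POINTWISE} gives $d(\phi)=\log k/L_t(\phi)$. The finite set $S_t\setminus U_t$ has no mass.

The Hausdorff dimension of a measure is the essential supremum of its lower pointwise dimension \cite[Ch.~10]{Fal}. Since $L_t$ is continuous and every subarc of $X$ has positive mass, the formula for $\HD(\mu_t|_X)$ follows. \qed

\subsection{An extremal problem}
Give $\D$ the hyperbolic metric in which $w$ has distance $\artanh|w|$ from $0$. For $\rho\ge0$ set
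\[
\sigma(\rho):=\artanh(\tanh^k\rho),\qquad
\Psi(\rho):=\psi(\tanh\rho)=2\log\cosh\rho-\tfrac2k\log\cosh\sigma(\rho).
\]
Let $a:=\artanh t$ and $\rho_n(\phi):=\artanh r_n(\phi)$, so that $\rho_0=a$. The map $M$ is an isometry sending $-t$ to $0$. Hence $B_\phi^{n+1}(0)$ has distance $\rho_{n+1}$ from $-t$ and distance $\sigma(\rho_n)$ from $0$. The triangle inequality gives
\begin{equation}\label{EQ:TRIANGLE}
R_a(\rho_n)\le\rho_{n+1}\le a+\sigma(\rho_n),\qquad\text{where }R_a(\rho):=\max\{a-\sigma(\rho),0\}.
\end{equation}
The cost of always choosing the lower bound is
\[
V_a(\rho):=\sum_{n\ge0}k^{-n}\Psi(R_a^n(\rho)).
\]

\begin{lemma}\label{LEM:CONTROL}
The function $V_a$ is strictly increasing on $[0,\infty)$. If a nonnegative sequence of at most linear growth satisfies $x_{n+1}\ge R_a(x_n)$ for all $n$, then
\[
\sum_{n\ge0}k^{-n}\Psi(x_n)\ge V_a(x_0),
\]
with equality if and only if $x_{n+1}=R_a(x_n)$ for all $n$.
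\end{lemma}

\begin{proof}
Write $r=\tanh\rho$. Then
\[
\sigma'(\rho)=\frac{kr^{k-1}(1-r^2)}{1-r^{2k}},\qquad\Psi'(\rho)=2r-\frac2kr^k\sigma'(\rho).
\]
Because $k\ge2$,
\begin{equation}\label{EQ:KEY}
\frac{1+r^k}{k}\,\sigma'(\rho)=r^{k-1}\,\frac{1-r^2}{1-r^k}\le r.
\end{equation}
The partial sums of $V_a$ satisfy $W_0=0$ and $W_{m+1}=\Psi+\frac1kW_m\circ R_a$. The map $R_a$ takes values in $[0,a]$, and its only corner is at $\sigma^{-1}(a)>a$. So each $W_m$ is continuous, and differentiable away from that point.

We claim that $0\le W_m'(\rho)\le2\tanh\rho$. If this holds for $m$, then $0\le W_m'\le2t$ on $[0,a]$. Since $-\sigma'\le R_a'\le0$, inequality \eqref{EQ:KEY} gives
\[
2r\ \ge\ W_{m+1}'(\rho)\ \ge\ 2r-\frac2k(r^k+t)\sigma'(\rho)\ \ge\ \frac2k(1-t)\sigma'(\rho).
\]
This proves the claim by induction. Letting $m\to\infty$, we also see that $V_a-\frac2k(1-t)\sigma$ is nondecreasing. So $V_a$ is strictly increasing.

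For a sequence as in the statement, it follows that
\[
V_a(x_n)=\Psi(x_n)+\tfrac1kV_a(R_a(x_n))\le\Psi(x_n)+\tfrac1kV_a(x_{n+1}),
\]
with equality exactly when $x_{n+1}=R_a(x_n)$. Multiply by $k^{-n}$ and sum. The boundary term $k^{-n}V_a(x_n)$ tends to $0$, since $V_a$ is Lipschitz.
\end{proof}

\subsection{Proof of Parts (ii) and (iii)}
As $\sigma(\rho)\le\rho$, the inequalities \eqref{EQ:TRIANGLE} allow us to apply Lemma~\ref{LEM:CONTROL} to $x_n=\rho_n(\phi)$. Thus
\[
L_t(\phi)\ge\log k+\frac{k-1}{k}V_a(a).
\]
Equality forces $\rho_1=a-\sigma(a)$. This places $B_\phi(0)=e^{i\phi}t^k$ on the geodesic segment $[-t,0]$, so $\phi=\pi$. Conversely, $B_\pi$ maps $[-t,0]$ into itself. For $\phi=\pi$ we therefore have $\rho_{n+1}=a-\sigma(\rho_n)$ for all $n$, and equality holds. Taking $\tanh$ gives the recursion for $r_n$. Together with Part (i), this proves Part (ii).

Now let $\tilde t>t$ and $\tilde a=\artanh\tilde t$. The sequence $\tilde\rho_n$ associated with $\tilde t$ and $\phi=\pi$ satisfies $\tilde\rho_{n+1}=R_{\tilde a}(\tilde\rho_n)\ge R_a(\tilde\rho_n)$. Lemma~\ref{LEM:CONTROL} gives
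\[
V_{\tilde a}(\tilde a)\ge V_a(\tilde a)>V_a(a).
\]
Hence $\HD(\mu_{\tilde t})<\HD(\mu_t)$.

The points $B_\pi^n(0)$ are rational functions of $t$, real for real $t$. At any $t_0\in(0,1)$ they converge to an attracting fixed point in $\D$. So they all remain in $\D$ for $t$ in a complex neighborhood of $t_0$. There the series $\sum k^{-n}\log(1+tB_\pi^n(0))$ converges uniformly, and \eqref{EQ:L2} shows that $L_t(\pi)$ is analytic in $t$.

As $t\to0$, we have $r_n=t+O(t^k)$ uniformly in $n$, and $\psi(r)=r^2+O(r^4)$. So $L_t(\pi)=\log k+t^2+O(t^3)$.

For $t\to1$, note that $\sigma(\rho)=\rho+O(1)$ and $\Psi(\rho)=2\frac{k-1}{k}\rho+O(1)$ on $[0,\infty)$. Thus $\rho_n=a+O(n)$ for even $n$, and $\rho_n=O(n)$ for odd $n$. Summing,
\[
L_t(\pi)=2a\Big(\frac{k-1}{k}\Big)^2\frac{1}{1-k^{-2}}+O(1)=\frac{k-1}{k+1}\,|\log(1-t)|+O(1).
\]
This proves Part (iii). \qed

\begin{remark}
The upper bound in \eqref{EQ:TRIANGLE} is an equality for $\phi=0$, and $\sigma$ and $\Psi$ are increasing. So $L_t\le L_t(0)$. For $t\le t_c$, the $\mu_t$-essential range of $d$ is therefore exactly $[\log k/L_t(0),\log k/L_t(\pi)]$. For $t>t_c$ we have not located the maximum of $L_t$ on $S_t$.
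\end{remark}

\section{Proof of Theorem B}

Let $t\ge t_c$ and $\phi=\phi_e+\delta$. Write
\[
v(\theta):=f_\phi(\theta)-\theta=\delta+v_0(\theta),\qquad v_0(\theta):=\phi_e+kg(\theta)-\theta.
\]
On $[0,\pi]$ the function $v_0$ is nonnegative and vanishes only at $\theta_\bullet$. It is positive on $[\pi,\infty)$, because $g(\theta)\ge\theta$ on $[\pi,2\pi]$ and $v_0(\theta+2\pi)>v_0(\theta)$. Hence $\Theta_n(\phi_e)\to\theta_\bullet$ and $N(\phi_e)=0$.

Let $n(\delta)$ be the first $n$ with $\Theta_n(\phi)\ge6\pi$. By \eqref{EQ:SHADOW} and \eqref{EQ:CDF},
\begin{equation}\label{EQ:EDGE}
\mu_t([\phi_e,\phi_e+\delta])\asymp k^{-n(\delta)}.
\end{equation}
So we must find $n(\delta)$ up to a bounded error. Fix a small $\epsilon>0$. Let $Z=[\theta_\bullet-\epsilon,\theta_\bullet+\epsilon]$ if $t>t_c$, and $Z=[0,\epsilon]$ if $t=t_c$.

\begin{lemma}\label{LEM:TIME}
As $\delta\downarrow0$, we have $\displaystyle n(\delta)=\int_Z\frac{1+v'(x)/2}{v(x)}\,dx+O(1)$.
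\end{lemma}

\begin{proof}
On $Z$, both $v$ and $v'$ are small, and $(v')^2\le Cv_0\le Cv$. For $\theta\in Z$, substitute $x=\theta+u\,v(\theta)$ and use Taylor's formula:
\[
\int_\theta^{f_\phi(\theta)}\frac{1+v'(x)/2}{v(x)}\,dx
=\int_0^1\Big(1+\big(\tfrac12-u\big)v'(\theta)+O(v(\theta))\Big)du=1+O(v(\theta)).
\]
Sum this over the orbit points $\Theta_j\in Z$. The errors have bounded sum, since $v(\Theta_j)=\Theta_{j+1}-\Theta_j$. The resulting interval of integration differs from $Z$ by bounded intervals that stay away from $\theta_\bullet$, on which the integrand is bounded. (For $t=t_c$ the orbit starts exactly at the left end of $Z$.) Finally, $v$ is bounded below on $[0,6\pi]\setminus Z$, so the orbit spends a bounded time there.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $q:=1-\tau^2$. Suppose first that $t>t_c$. From $kg'(\theta_\bullet)=1$ we get $q\sin^2(\theta_\bullet/2)=1-k\tau$ and $q\cos^2(\theta_\bullet/2)=\tau(k-\tau)$. Differentiating \eqref{EQ:LIFT} then gives $kg''(\theta_\bullet)/2=b$. Choose an analytic coordinate $y$ on $Z$ with $v_0=by^2$ and $dx=(1+c_1y+O(y^2))\,dy$. The odd term and the $O(y^2)$ term each contribute $O(1)$ to $\int_Zdx/v$. Also $\int_Zv'/v=O(1)$. Hence
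\[
n(\delta)=\int_\R\frac{dy}{\delta+by^2}+O(1)=\frac{\pi}{\sqrt{b\delta}}+O(1).
\]

Suppose next that $t=t_c$, so that $q=1-k^{-2}$. Expanding \eqref{EQ:LIFT} gives
\[
v_0(x)=c_3x^3+c_5x^5+O(x^7),\qquad c_3=\frac q{12},\quad c_5=\frac{3q^2-q}{240}.
\]
Define $y$ by $v_0=c_3y^3$. Then $dx=\big(1-(c_5/c_3)y^2+O(y^4)\big)dy$, and
\[
\int_Z\frac{dx}{v}=\frac{2\pi}{3\sqrt3}\,c_3^{-1/3}\delta^{-2/3}-\frac{c_5}{3c_3^2}\log\frac1\delta+O(1),\qquad
\int_Z\frac{v'}{2v}\,dx=\frac12\log\frac1\delta+O(1).
\]
The total coefficient of $\log(1/\delta)$ in $n(\delta)$ is
\[
\frac12-\frac{3q-1}{5q}=\frac{k^2+1}{10(k^2-1)}.
\]
In both cases the result follows from \eqref{EQ:EDGE}.
\end{proof}

\section{Proof of Theorem C}

\subsection{Proof of Part (i)}
Proposition~\ref{PROP:POINTWISE} covers $U_t$. At the remaining points $\pm\phi_e$, with $t\ge t_c$, the orbit of $0$ converges to a neutral fixed point. So $\frac1n\log D_n\to0$, while Theorem~B gives $d=\infty$. \qed

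\subsection{Thermodynamic formalism}
Fix $\phi\in U_t$. The Lyapunov exponents of the invariant measures of $B_\phi$ fill an interval $[\chi_-(\phi),\chi_+(\phi)]$. By Propositions~\ref{PROP:ACIM} and~\ref{PROP:MME},
\begin{equation}\label{EQ:NONDEG}
\chi_-(\phi)\le\chi_{\phi,t}<\log k<L_t(\phi)\le\chi_+(\phi).
\end{equation}
In particular, $\log|B_\phi'|$ is not cohomologous to a constant. We use the following standard properties of the pressure $P_\phi(s):=\sup_\nu(\ent(\nu)+s\chi(\nu))$; see \cite{PP,Wal}.
\begin{itemize}
\item[(P1)] $P_\phi(s)=\lim\frac1n\log\sum_Q\max_Q\exp(s\ell_\phi^{(n)})$, where $Q$ runs over the $k$-adic subintervals of $[0,1]$ of length $k^{-n}$.
\item[(P2)] $P_\phi$ is analytic and strictly convex, and $P_\phi'$ maps $\R$ onto $(\chi_-,\chi_+)$. For each $s$ there is an ergodic $\nu_s$ with $\chi(\nu_s)=P_\phi'(s)$ and $\ent(\nu_s)=P_\phi(s)-sP_\phi'(s)=E_\phi(P_\phi'(s))$.
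\item[(P3)] $\inf_s(P_\phi(s)-s\beta)$ equals $E_\phi(\beta)$ for $\beta\in[\chi_-,\chi_+]$, and equals $-\infty$ otherwise.
\end{itemize}
Property (P3) is convex duality, since entropy is affine and upper semicontinuous. To dispose of the values $\beta=\chi_\pm(\phi)$ in Part (ii), and nowhere else, we use the Main Theorem of \cite{GaoShen}.

\begin{GS}
Consider a real analytic expanding circle map and a real analytic function that is not cohomologous to a constant. Every invariant probability measure that maximizes or minimizes the integral of this function has zero entropy.
\end{GS}

\subsection{Proof of Part (ii)}
Let $\beta:=\log k/\alpha$. By Part (i), it suffices to prove two bounds. The set $\mathcal A$ of $\phi\in X\cap U_t$ for which $\beta$ is an accumulation point of $\frac1n\log D_n(\phi)$ must have dimension at most $\mathcal F_X(\alpha)$. Its subset on which $\beta$ is the limit must have dimension at least $\mathcal F_X(\alpha)$. Call an interval $I\subset U_t$ an \emph{$n$-interval} if $N(I)=[jk^{-n},(j+1)k^{-n}]$ for some integer $j$.

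\medskip
\noindent\emph{Step 1: Upper bound.}
Let $\gamma>\mathcal F_X(\alpha)$ and $\phi_0\in X\cap U_t$. By (P3), there are $s\in\R$ and $\epsilon\in(0,\beta)$ with
\begin{equation}\label{EQ:CHOICE}
P_{\phi_0}(s)-s\beta+2|s|\epsilon<\gamma(\beta-\epsilon).
\end{equation}
Choose a compact interval $Y\subset U_t$, with $\phi_0$ in its interior, on which $\|\ell_\phi-\ell_{\phi_0}\|_\infty\le\epsilon$. Let $\mathcal I_n$ be the family of $n$-intervals in $Y$ that contain a point $\phi$ with $|\log D_n(\phi)-n\beta|\le n\epsilon$.

By Lemma~\ref{LEM:SCALE}, each member of $\mathcal I_n$ has length at most $Ce^{-n(\beta-\epsilon)}$. By \eqref{EQ:BIRKHOFF}, its image under $N$ contains a point where $|\ell_{\phi_0}^{(n)}-n\beta|\le2n\epsilon$. So (P1) gives
\[
\#\mathcal I_n\le\exp\big(n(P_{\phi_0}(s)-s\beta+2|s|\epsilon+o(1))\big).
\]
By \eqref{EQ:CHOICE}, $\sum_n\sum_{I\in\mathcal I_n}|I|^\gamma<\infty$. Each point of $\mathcal A$ interior to $Y$ is covered by $\mathcal I_n$ for infinitely many $n$, so these points form a set of dimension at most $\gamma$. Countably many such interiors cover $X\cap U_t$. Hence $\HD(\mathcal A)\le\gamma$.

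\medskip
\noindent\emph{Step 2: Lower bound.}
We may assume $\mathcal F_X(\alpha)>0$. Let $0<\gamma<\mathcal F_X(\alpha)$, and choose $\phi_0\in X\cap U_t$ with $E_{\phi_0}(\beta)>\gamma\beta$. By the Gao--Shen Theorem, $\chi_-(\phi_0)<\beta<\chi_+(\phi_0)$. By (P2), there are ergodic measures $\nu^\pm$ of entropy greater than $\gamma\beta$, and an $\epsilon>0$, such that $\pm(\chi(\nu^\pm)-\beta)>3\epsilon$.

Apply the Birkhoff and Shannon--McMillan--Breiman theorems to $\nu^\pm$, and use the uniform continuity of $\ell_{\phi_0}$. For some large $m$ we obtain two families $\mathcal W^\pm$ of $k$-adic subintervals of $[0,1]$ of length $k^{-m}$, each with the same number $K\ge e^{m\gamma\beta}$ of members, such that
\[
\pm\big(\ell_{\phi_0}^{(m)}-m\beta\big)\ge2m\epsilon\quad\text{on every member of }\mathcal W^\pm.
\]
Choose an arc $Y\subset X\cap U_t$ on which $\|\ell_\phi-\ell_{\phi_0}\|_\infty\le\epsilon$, and an $n_0$-interval $I_0\subset Y$. Put
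\[
n_j:=n_0+jm,\qquad e_j(\phi):=\log D_{n_j}(\phi)-n_j\beta.
\]
By Lemma~\ref{LEM:SCALE}, the oscillation of $e_j$ on any $n_j$-interval in $Y$ is at most a constant $C_1$.

We construct a Cantor set $\mathcal C\subset I_0$ by steering $e_j$ toward zero. Suppose that an $n_j$-interval $I$ has been retained. The map $\phi\mapsto k^{n_j}N(\phi)$ mod $1$ matches the $n_{j+1}$-intervals in $I$ with the $k$-adic intervals of length $k^{-m}$. If $e_j>0$ at the left end of $I$, retain those matched with $\mathcal W^-$. Otherwise retain those matched with $\mathcal W^+$. Let $\mathcal C$ be the set of points retained at every stage.

For $\phi\in\mathcal C$, the increment
\[
e_{j+1}(\phi)-e_j(\phi)=\ell_\phi^{(m)}\big(k^{n_j}N(\phi)\big)-m\beta
\]
is bounded in modulus by a constant $C_2$. Whenever $|e_j(\phi)|>C_1$, its sign is opposite to that of $e_j(\phi)$. By induction, $|e_j|\le\max\{\sup_{I_0}|e_0|,\,C_1+C_2\}$ on $\mathcal C$. Thus $D_n\asymp e^{n\beta}$ uniformly on $\mathcal C$.

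At stage $j$ there are $K^j$ retained intervals. They have disjoint interiors, and by Lemma~\ref{LEM:SCALE} their lengths are $\asymp e^{-jm\beta}$. Give each of them mass $K^{-j}$. An interval of length $\delta\in[e^{-(j+1)m\beta},e^{-jm\beta}]$ meets boundedly many of them, so its mass is at most $CK^{-j}\le C'\delta^\gamma$. The Mass Distribution Principle gives $\HD(\mathcal C)\ge\gamma$. \qed

\subsection{Proof of Parts (iii) and (iv)}

\begin{lemma}\label{LEM:MAX}
There is a constant $C$ such that $(f_\phi^n)'\le C\Lambda^n$ on $\R$ for all $\phi\in S_t$ and $n\ge0$. There are parameters $\phi\in U_t$ for which $B_\phi$ has a fixed point on $\T$ with multiplier arbitrarily close to $\Lambda$.
\end{lemma}

\begin{proof}
By symmetry we may take $\phi\in[\phi_e,\pi]$. Write an orbit of $f_\phi$ as $\theta_j\equiv\pi-g(y_j)$ mod $2\pi$, with $|y_j|\le\pi$. The identity $M(-M(w))=-w$ gives $g(\pi-g(y))=\pi-y$. Hence
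\begin{equation}\label{EQ:Y}
f_\phi'(\theta_j)=\frac{k}{g'(y_j)},\qquad ky_j-g(y_{j+1})\equiv\phi+(k-1)\pi\pmod{2\pi}.
\end{equation}
Constant solutions give fixed points. For even $k$, take $\phi=\pi$ and $y=0$. For odd $k$, take $y$ slightly larger than $y_*$ and $\phi=ky-g(y)$. This proves the second claim.

If $y_*=0$, the first claim is the bound $f_\phi'\le k/\tau$. So assume that $k\ge3$ is odd and $k\tau<1$. Set
\[
\omega(y):=\log\frac{g'(y)}{\tau}=-\log\big(1-q\sin^2(y/2)\big),\qquad\Delta(y):=ky-g(y)-\phi_e,
\]
where $q=1-\tau^2$. We must bound the sums $\sum_{j<n}(\omega(y_j)-\omega(y_*))$ from below.

We first collect some estimates. The even function $\omega$ is increasing on $[0,\pi]$ and convex on $[0,\pi/2]$. It satisfies $\omega(\pi/2)\ge2\omega(\pi/3)$, because $1-q/2\le(1-q/4)^2$. For $|y|\le\pi/2$ we have $|g(y)|\le2\tau$ and $g'(y)<1$, so $\Delta'(y)\ge2$. Also $\Delta$ is concave on $[0,\pi/2]$.

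For fixed $\theta\in[0,\pi)$, the quantity $\pi-\theta+2k\arctan(\tau\tan(\theta/2))$ is concave in $\tau$. It is nonnegative at $\tau=0$ and at least $\pi$ at $\tau=1/k$. Therefore
\begin{equation}\label{EQ:GAP}
\pi-\phi_e\ge\pi k\tau>8\tau,\qquad\text{and so}\qquad y_*\le\frac{\phi_e+2\tau}{k}\le\frac\pi3-\tau.
\end{equation}

Call an index $j$ \emph{central} if $|y_j|\le\pi/2$. We claim that, if $j$ and $j+1$ are central, then
\[
\Delta(|y_j|)\ge g(y_{j+1})-g(y_j).
\]
Indeed, by \eqref{EQ:Y}, the number $ky_j-g(y_{j+1})$ is either at least $\phi_e$ or at most $-\pi$. In the first case the claim follows from $\Delta(|y_j|)\ge\Delta(y_j)$. In the second case $k|y_j|\ge\pi-2\tau$, so \eqref{EQ:GAP} gives $\Delta(|y_j|)\ge\pi-4\tau-\phi_e>4\tau$, which suffices.

Let $c_*:=\omega'(y_*)/\Delta'(y_*)\le\omega'(y_*)/2$. For central $j$, convexity and concavity give
\[
\omega(y_j)-\omega(y_*)\ge\omega'(y_*)(|y_j|-y_*)\ge c_*\Delta(|y_j|).
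\]
Consider a run of consecutive central indices. We telescope over all but its last index, and use $\omega\ge0$ for the last one. The run contributes at least $-4\tau c_*-\omega(y_*)\ge-C_*$, where $C_*:=\omega(y_*)+2\tau\omega'(y_*)$. By \eqref{EQ:GAP}, a noncentral index contributes at least
\[
\omega(\pi/2)-\omega(y_*)\ge2\omega(y_*+\tau)-\omega(y_*)\ge C_*.
\]
Every maximal run, except possibly the last, is followed by a noncentral index. So the whole sum is at least $-C_*$.
\end{proof}

\begin{proof}[Proof of Part (iii)]
Note that $\Lambda>k$. By Lemma~\ref{LEM:MAX} and \eqref{EQ:PARAMDER}, $\Theta_n'\le C\Lambda^n$ on $S_t$. For an arc $I\subset S_t$, \eqref{EQ:SHADOW} then gives $2\pi k^n|N(I)|\le C\Lambda^n|I|+10\pi$. Choosing $n$ with $\Lambda^n|I|\asymp1$ yields $\mu_t(I)\le C|I|^{\alpha_-}$. Any arc meets $S_t$ in at most two intervals, so the bound extends to all arcs, and $\ld\ge\alpha_-$. The bound $\ud\le\alpha_+$ follows from $D_n\ge(k\tau)^n$.

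Let $\alpha\in(\alpha_-,\alpha_+)$ and $\beta=\log k/\alpha$. We find $\phi\in U_t$ with $\chi_-(\phi)<\beta<\chi_+(\phi)$. One of the two inequalities is always supplied by \eqref{EQ:NONDEG}. If $\beta\ge\log k$, the other comes from a fixed point given by Lemma~\ref{LEM:MAX}. If $\beta<\log k$ and $t<t_c$, use the fixed point $1$ of $B_0$, whose multiplier is $k\tau$. If $\beta<\log k$ and $t\ge t_c$, use Proposition~\ref{PROP:ACIM} with $\phi$ close to $\phi_e$.

Some convex combination of invariant measures, giving positive weight to $\eta_\phi$, now has exponent $\beta$. Its entropy is positive, so $\mathcal F_{S_t}(\alpha)>0$. In particular, pointwise dimensions arbitrarily close to $\alpha_-$ occur, and the H\"older exponent cannot be raised.
\end{proof}

\begin{proof}[Proof of Part (iv)]
We always have $E_\phi(\beta)\le\log k$, with equality at $\beta=L_t(\phi)$. This gives the first claim. By Rokhlin's formula, the absolutely continuous invariant measure has entropy $\chi_{\phi,t}$. Since $\mathcal F_{S_t}\le1$ by Part (ii), it follows that $\mathcal F_{S_t}(\log k/\chi_{\phi,t})=1$ for every $\phi\in U_t$. Proposition~\ref{PROP:ACIM} identifies the range of these values.
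\end{proof}

\section{Proof of Theorem D}

Fix $\phi\in S_t$, and write $\ld=\ld(\phi)\in[\alpha_-,\infty]$ and $\kappa=\kappa(\phi,t)$. Put
\[
u:=\sinh\big(\tfrac12\log r\big),\qquad\xi(\theta):=\big|\sin\tfrac12(\theta-\phi)\big|.
\]
The moment $\int\xi^{-\gamma}d\mu_t$ is finite for $\gamma<\ld$, by a dyadic decomposition. It is infinite for $\gamma>\ld$, by Markov's inequality. In particular $\log\xi$ is integrable. Since $|re^{i\phi}-e^{i\theta}|^2=4r(u^2+\xi^2)$, formula \eqref{EQ:F} becomes
\[
F(re^{i\phi},t)=F(e^{i\phi},t)-T\,\Phi_0(u),
\]
where
\[
\Phi_m(u):=\int G_m(u^2/\xi^2)\,d\mu_t,\qquad G_m(x):=\int_0^x\frac{y^m}{1+y}\,dy.
\]
The change of variable from $r-1$ to $u$ is analytic and invertible, so $\kappa$ may be computed from $\Phi_0$ at $u=0$. The function $G_0-(-1)^mG_m$ is a polynomial of degree at most $m$. Hence $\Phi_0-(-1)^m\Phi_m$ is a polynomial whenever $\int\xi^{-2m}d\mu_t<\infty$.

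Let $0<\gamma<\ld$, and choose $m$ with $2m<\gamma\le2m+2$. Then $y^m/(1+y)\le y^{\gamma/2-1}$, so $\Phi_m(u)=O(|u|^\gamma)$. This proves $\kappa\ge\ld$.

Suppose now that $\ld<\gamma<\kappa$. Let $m\ge0$ be the largest integer with $\int\xi^{-2m}d\mu_t<\infty$, so that $2m\le\ld<\gamma$. Dominated convergence and Fatou's Lemma give, respectively,
\begin{equation}\label{EQ:REMAINDER}
\Phi_m(u)=o(u^{2m})\qquad\text{and}\qquad\Phi_m(u)/u^{2m+2}\to\infty\qquad(u\to0).
\end{equation}
Since $\gamma<\kappa$, we have $\Phi_m(u)=\Pi(u)+O(|u|^\gamma)$ for a polynomial $\Pi$, which we may take to be even. The first part of \eqref{EQ:REMAINDER} forces $\Pi(u)=O(u^{2m+2})$. The second then forces $\gamma<2m+2$, and so $\Phi_m(u)=O(|u|^\gamma)$. But
\[
\Phi_m(u)\ge G_m(1)\,\mu_t\{\xi\le|u|\}.
\]
This gives $\ld\ge\gamma$, a contradiction. Hence $\kappa=\ld$, and the dimension formula follows from Theorem~C(ii). \qed

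\begin{thebibliography}{99}

\bibitem{BM} J.~C.~A. Barata and D.~H.~U. Marchetti. Griffiths' singularities in diluted Ising models on the Cayley tree. \emph{J. Stat. Phys.} 88 (1997), 231--268.

\bibitem{BQ} J.~Barral and Y.-H. Qu. Localized asymptotic behavior for almost additive potentials. arXiv:1104.1442.

\bibitem{BBGP} F.~Bencs, P.~Buys, L.~Guerini, and H.~Peters. Lee--Yang zeros of the antiferromagnetic Ising model. arXiv:1907.07479.

\bibitem{CHJR} I.~Chio, C.~He, A.~L. Ji, and R.~K.~W. Roeder. Limiting measure of Lee--Yang zeros for the Cayley tree. \emph{Comm. Math. Phys.} 370 (2019), 925--957. arXiv:1806.00403.

\bibitem{DeM} L.~DeMarco. Dynamics of rational maps: Lyapunov exponents, bifurcations, and capacity. \emph{Math. Ann.} 326 (2003), 43--73.

\bibitem{DGV} H.~De Th\'elin, T.~Gauthier, and G.~Vigny. The bifurcation measure has maximal entropy. arXiv:1805.11508.

\bibitem{DM} N.~Dobbs and N.~Mihalache. Diabolical entropy. \emph{Comm. Math. Phys.} 365 (2019), 1091--1123. arXiv:1610.02563.

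\bibitem{Fal} K.~Falconer. \emph{Techniques in Fractal Geometry}. Wiley, 1997.

\bibitem{GaoShen} R.~Gao and W.~Shen. Low complexity of optimizing measures over an expanding circle map. arXiv:2206.05467.

\bibitem{GrS} J.~Graczyk and G.~\'Swi\c{a}tek. Harmonic measure and expansion on the boundary of the connectedness locus. \emph{Invent. Math.} 142 (2000), 605--629.

\bibitem{LY} T.~D. Lee and C.~N. Yang. Statistical theory of equations of state and phase transitions. II. Lattice gas and Ising model. \emph{Phys. Rev.} 87 (1952), 410--419.

\bibitem{MH} E.~M\"uller-Hartmann. Theory of the Ising model on a Cayley tree. \emph{Z. Physik B} 27 (1977), 161--168.

\bibitem{MHZ} E.~M\"uller-Hartmann and J.~Zittartz. Phase transitions of continuous order: Ising model on a Cayley tree. \emph{Z. Physik B} 22 (1975), 59.

\bibitem{PaR} D.~Pannipitiya and R.~Roeder. A dynamical approach to studying the Lee--Yang zeros for the Potts model on the Cayley tree. arXiv:2509.11505.

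\bibitem{PP} W.~Parry and M.~Pollicott. \emph{Zeta Functions and the Periodic Orbit Structure of Hyperbolic Dynamics}. Ast\'erisque 187--188, 1990.

\bibitem{PW} Y.~Pesin and H.~Weiss. A multifractal analysis of equilibrium measures for conformal expanding maps and Moran-like geometric constructions. \emph{J. Stat. Phys.} 86 (1997), 233--275.

\bibitem{PR} H.~Peters and G.~Regts. Location of zeros for the partition function of the Ising model on bounded degree graphs. arXiv:1810.01699.

\bibitem{PM} Y.~Pomeau and P.~Manneville. Intermittent transition to turbulence in dissipative dynamical systems. \emph{Comm. Math. Phys.} 74 (1980), 189--197.

\bibitem{Sm} S.~Smirnov. Symbolic dynamics and Collet--Eckmann conditions. \emph{Internat. Math. Res. Notices} (2000), no.~7, 333--351.

\bibitem{Wal} P.~Walters. \emph{An Introduction to Ergodic Theory}. Springer, 1982.

\end{thebibliography}

\end{document}
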